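\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem*{mainagain}{Theorem~\ref{thm:main}}

\newcommand{\mainstatement}{A set of $n$ point sites in a simple polygon with
  $m$ vertices can be maintained deterministically in $O(n+m)$ space so that a
  geodesic nearest neighbor query takes $O(\log^2 n\log m)$ worst-case time, an
  insertion takes $O(\log^2 n+\log n\log^3 m)$ amortized time, and a deletion
  takes $O(\log^3 n+\log^2 n\log^3 m)$ amortized time.}

\title{Dynamic Geodesic Nearest Neighbor Searching\\ without Shallow Cuttings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We give a short proof of the theorem of Agarwal, Arge, and Staals that
  geodesic nearest neighbor queries among a changing set of $n$ sites in a
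  simple $m$-gon can be supported with polylogarithmic query and update times in
  near-linear space. Our data structure is deterministic, uses $O(n+m)$ space,
  and improves each of their time bounds. It is built by a sweep that keeps a
  sorted list of sites and evicts any site that would acquire more than a
  constant number of neighbors in the list. It needs no shallow cuttings, random
  samples, or Voronoi diagrams.
\end{abstract}

\section{Introduction}

Let $P$ be a simple polygon with $m$ vertices. Any two points $p,q\in P$ are
joined by a unique shortest path $\Pi(p,q)$ in $P$, their \emph{geodesic}. Its
length $d(p,q)$ is their \emph{geodesic distance}. We want to maintain a set $S$
of $n$ point \emph{sites} in $P$ under insertions and deletions, so that for any
query point $q\in P$ we can quickly find a site $s\in S$ minimizing $d(s,q)$.

\paragraph{Related work.}
In the Euclidean plane, insertions alone can be handled by the logarithmic
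method of Bentley and Saxe~\cite{BS}. Chan~\cite{Chan10} obtained
polylogarithmic bounds with deletions as well, using a hierarchy of shallow
cuttings. The latest version of his structure takes $O(\log^2 n)$ time per
query, and amortized $O(\log^2 n)$ and $O(\log^4 n)$ time per insertion and
deletion~\cite{Chan20}. Kaplan et al.~\cite{KMRSS} and Liu~\cite{Liu} extended
the method to other distance functions of constant complexity.

A geodesic distance function can have complexity $\Theta(m)$, so these results
do not cover polygons. Oh and Ahn~\cite{OA} used implicit Voronoi diagrams to get
query and update times of roughly $\sqrt n$. Agarwal, Arge, and
Staals~\cite{AAS} achieved polylogarithmic times by constructing implicit shallow
cuttings. De Berg and Staals~\cite{dBS} built on these cuttings to report $k$
nearest neighbors. Recently, Brewer and Wang~\cite{BW} gave a faster sweep for
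implicit Voronoi diagrams, which also handles additive weights. Their fully
dynamic structure again spends roughly $\sqrt n$ time on queries and deletions.
To our knowledge, every previous exact solution with polylogarithmic bounds rests
on the cuttings of~\cite{AAS}.

\paragraph{Our results.}
We prove the main theorem of~\cite{AAS} by a direct argument, which gives better
bounds and needs no general position assumption. The update times below are
amortized, and those of~\cite{AAS} hold in expectation.

\begin{center}
\begin{tabular}{lll}
  \toprule
            & Theorem~1 of \cite{AAS}               & This paper\\
  \midrule
  Space     & $O(n\log^3 n\log m+m)$                & $O(n+m)$\\
  Query     & $O(\log^2 n\log^2 m)$                 & $O(\log^2 n\log m)$\\
  Insertion & $O(\log^5 n\log m+\log^4 n\log^3 m)$  & $O(\log^2 n+\log n\log^3 m)$\\
  Deletion  & $O(\log^7 n\log m+\log^6 n\log^3 m)$  & $O(\log^3 n+\log^2 n\log^3 m)$\\
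  \bottomrule
\end{tabular}
\end{center}

\noindent
The proof invokes no earlier nearest neighbor structure, static or dynamic. It
uses only the three classical tools listed in the next section.

\section{An overview of the approach}
\label{sec:overview}

As in~\cite{AAS}, algebraic problems of constant size, such as intersecting two
hyperbolic arcs, take constant time. Logarithms are binary, and are taken to be
at least $1$ in asymptotic bounds. A site $s$ \emph{beats} another site $s'$ at
a point $p$ if $d(s,p)<d(s',p)$, or if the two distances are equal and $s$ is
lexicographically smaller. At each point this is a total order on the sites.

Parametrize the boundary of $P$ by $z\colon[0,m]\to\partial P$, linearly on each
edge and with the vertices at the integers. Put $o=z(0)=z(m)$ and
\[
  \gamma_t=\Pi(o,z(t)).
\]
We think of $t$ as time. We use the following tools. The first two need $O(m)$
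space and preprocessing time.

\begin{description}
\item[(T1) Shortest path queries \cite{GH,Her}.]
  In $O(\log m)$ time we can obtain $d(p,q)$, a search tree of height
  $O(\log m)$ on the edges of $\Pi(p,q)$, and the point where two geodesics with
  a common source part. In particular, for a point $s$ and a segment
  $\overline{xy}\subseteq P$ we obtain the funnel formed by $\Pi(s,x)$ and
  $\Pi(s,y)$. The extensions of its edges cut $\overline{xy}$ into $O(m)$
  \emph{pieces}. For all $p$ inside one piece, the last edge of $\Pi(s,p)$ starts
  at the same point $v$, the \emph{anchor}, and so $d(s,p)=d(s,v)+|vp|$. A binary
  search among the pieces takes $O(\log m)$ steps of $O(\log m)$ time each.

\item[(T2) The shortest path map of $o$ \cite{GHLST}.]
  The range $[0,m]$ splits into $O(m)$ closed intervals. In each of them $z(t)$
  stays on one edge, and $\gamma_t$ consists of $\Pi(o,u)$ followed by
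  $\overline{u\,z(t)}$, for a fixed vertex $u$. The (possibly degenerate)
  triangles swept by these segments tile $P$. So for any $p\in P$, point
  location~\cite{Kir} gives in $O(\log m)$ time a value $\theta(p)$ with
  $p\in\gamma_{\theta(p)}$. If there are several such values, any fixed choice
  will do.

\item[(T3) Persistent search trees \cite{ST}.]
  A sequence of $N$ updates to an initially empty balanced search tree can be
  performed in $O(N\log N)$ time and $O(N)$ space so that any root-to-leaf path in
  any past version can be followed in $O(\log N)$ worst-case time.
\end{description}

\paragraph{Dynamic nearest neighbor searching by reinsertion.}
Chan~\cite{Chan10} keeps $O(\log n)$ static structures. When a site is deleted,
he does not repair them. Instead, he reinserts the sites that they might now fail
to report. To keep the number of reinsertions small, each structure prunes the
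sites on which too many others would depend, and passes them on to the next
structure. We keep this outer scheme. The difficulty lies in finding out which
sites depend on which, and this is what shallow cuttings are used for. To build
them in a polygon, Agarwal et al.\ distribute the sites over a recursive
decomposition of $P$, and then combine implicit bisectors, abstract and higher
order Voronoi diagrams, relative approximations, and a range reporting structure.

\paragraph{The general approach.}
We obtain the dependencies from a sweep. As $\gamma_t$ moves across $P$, we keep
a list of sites that it has passed, sorted by distance from $o$. A site leaves
the list when there is no longer a point of $\gamma_t$ at which it beats both of
its list neighbors. A site depends only on the sites that were ever next to it in
the list: as long as none of these is deleted, a binary search finds it whenever
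it is the answer. The number of adjacencies is linear. We can therefore cap every
degree at a constant by \emph{evicting} a small fraction of the sites from the
list. A deletion then causes $O(1)$ reinsertions per static structure, which
leads to the following result.

\begin{theorem}
  \label{thm:main}
  \mainstatement
\end{theorem}

Section~\ref{sec:geometry} proves the two geometric facts that we need, and
Section~\ref{sec:expiry} computes the event times of the sweep.
Section~\ref{sec:static} describes the sweep with evictions, which is the new
ingredient. Section~\ref{sec:together} makes the structure dynamic.

Besides Chan's scheme, we borrow several other ideas. The sweep curve $\gamma_t$
is that of Oh and Ahn~\cite{OA}. Finding nearest neighbors with two opposite
sweeps, each of which considers only the sites behind it, goes back to Hinrichs,
Nievergelt, and Schorn~\cite{HNS}. Recording a sweep persistently is due to
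Sarnak and Tarjan~\cite{ST}. Lemma~\ref{lem:prefix} and the order of the list
adapt to $\gamma_t$ what~\cite{AAS} shows for a diagonal of $P$.
Section~\ref{sec:expiry} uses nested searches in funnels, as do~\cite{AAS,OA},
arranged in the manner of parametric search~\cite{Meg}.

\section{Distances along the sweep curve}
\label{sec:geometry}

The curve $\gamma_t$ cuts $P$ into two closed parts whose intersection is
$\gamma_t$. The part $P_t^-$ is bounded by $\gamma_t$ and $z([0,t])$, and the
part $P_t^+$ by $\gamma_t$ and $z([t,m])$. Every path from one part to the other
meets $\gamma_t$. Since geodesics are unique, a geodesic cannot leave $\gamma_t$
and return to it. Each part therefore contains the geodesic between any two of
its points. In particular, $\gamma_{t'}\subseteq P_t^-$ for $t'\le t$, and
$\gamma_{t'}\subseteq P_t^+$ for $t'\ge t$.

We start with the familiar fact that Voronoi regions are
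star-shaped~\cite{Aronov}.

\begin{observation}
  \label{obs:star}
  If $s$ beats $s'$ at $p$, then $s$ beats $s'$ at every point $x\in\Pi(s,p)$.
\end{observation}

\begin{proof}
  We have $d(s,x)=d(s,p)-d(x,p)$ and $d(s',x)\ge d(s',p)-d(x,p)$.
\end{proof}

Write $a\prec b$ if $a$ beats $b$ at $o$. Let $W_t(a,b)$ be the set of points of
$\gamma_t$ at which $a$ beats $b$. A \emph{prefix} of a directed path is a subset
that contains, with each of its points, all earlier points of the path.

\begin{lemma}
  \label{lem:prefix}
  If $a\prec b$ and $\theta(a),\theta(b)\le t$, then $W_t(a,b)$ is a prefix of
  $\gamma_t$.
\end{lemma}

\begin{proof}
  Suppose that $a$ beats $b$ at $x\in\gamma_t$, while $b$ beats $a$ at an earlier
  point $y\in\gamma_t$. Let $b^*=z(\theta(b))$, so that $b\in\Pi(o,b^*)$. Every
  $p\in\Pi(b,b^*)$ satisfies
  \[
    d(b,p)=d(o,p)-d(o,b)\le d(o,p)-d(o,a)\le d(a,p).
  \]
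  Equality throughout would put the distinct sites $a$ and $b$ on $\Pi(o,p)$ at
  the same distance from $o$. So $b$ beats $a$ at $p$. Together with
  Observation~\ref{obs:star}, this shows that $b$ beats $a$ along the whole path
  $\Pi(y,b)\cup\Pi(b,b^*)$. By the same observation, $a$ beats $b$ along the
  whole path $\Pi(o,a)\cup\Pi(a,x)$. Hence the two paths are disjoint.

  However, both lie in $P_t^-$, and their endpoints alternate around its
  boundary, in the order $o,y,x,b^*$. So they must meet, a contradiction. (The
  boundary of $P_t^-$ may touch itself. To obtain a disk, push the arc $z([0,t])$
  slightly out of $P$, keeping its endpoints fixed, and prolong the path ending
  at $b^*$ outside $P$ to the new arc.)
\end{proof}

Consider a \emph{triple} of sites $a\prec b\prec c$ and a time
$t\ge\max\{\theta(a),\theta(b),\theta(c)\}$. The triple is \emph{alive} at $t$ if
$b$ beats both $a$ and $c$ at some point of $\gamma_t$. Otherwise it is
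\emph{expired} at $t$. Being alive means that $W_t(b,c)\not\subseteq W_t(a,b)$.
Both sets are prefixes of $\gamma_t$, so
\begin{equation}
  \label{eq:nested}
  (a,b,c)\text{ is alive at }t
  \quad\Longleftrightarrow\quad
  W_t(a,b)\subsetneq W_t(b,c).
\end{equation}

\begin{lemma}
  \label{lem:monotone}
  A triple that is expired at $t$ is expired at every $t'>t$.
\end{lemma}

\begin{proof}
  Suppose that $b$ beats $a$ and $c$ at $p\in\gamma_{t'}$. Since $b\in P_t^-$ and
  $p\in P_t^+$, the path $\Pi(b,p)$ meets $\gamma_t$. By
  Observation~\ref{obs:star}, $b$ beats $a$ and $c$ there too.
\end{proof}

Every triple is expired at time $m$, because $\gamma_m=\{o\}$. So the times at
which it is expired form an interval $[T,m]$ or $(T,m]$. Its \emph{expiry time}
is $T$ in the first case. In the second case it is the symbol $T^+$, which we
order after $T$ and before all larger reals.

\section{Computing expiry times}
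\label{sec:expiry}

We now find the expiry time of a triple by binary search. Later sections use only
the statement of Lemma~\ref{lem:expiry}.

\begin{lemma}
  \label{lem:switch}
  Suppose that the points of a given geodesic at which $s$ beats $s'$ form a
  prefix. Then this prefix can be computed in $O(\log^2 m)$ time.
\end{lemma}

\begin{proof}
  Using (T1), search for the edge of the geodesic on which the prefix ends. Then
  search among the pieces of that edge with respect to $s$, and finally among the
  pieces of the resulting segment with respect to $s'$. Each of the $O(\log m)$
  steps compares two distances. On the remaining segment both anchors are fixed,
  so the remaining problem has constant size.
\end{proof}

\begin{lemma}
  \label{lem:expiry}
  The expiry time of a triple $(a,b,c)$ can be computed in $O(\log^3 m)$ time.
\end{lemma}

\begin{proof}
  By \eqref{eq:nested} and Lemma~\ref{lem:switch}, we can test in $O(\log^2 m)$
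  time whether the triple is alive at a given time. We maintain an open interval
  $I=(t_1,t_2)$ such that it is alive at $t_1$ and expired at $t_2$. Initially
  $t_2=m$ and $t_1=\max\{\theta(a),\theta(b),\theta(c)\}$; if the triple is
  expired at this $t_1$, we are done. To \emph{probe} a time $t\in I$ is to test it
  and move the appropriate endpoint of $I$ to $t$. Probing a time outside $I$ does
  nothing. We use $O(\log m)$ probes to reduce the problem to constant size.

  \emph{Reducing to a triangle.} By binary search, confine $I$ to one interval of
  (T2), with vertex $u$. Let $\sigma_t=\overline{u\,z(t)}$. For the present
  values of $t_1,t_2$, fix $z_1=z(t_1)$, $z_2=z(t_2)$, and the triangle
  $\Delta=uz_1z_2$. Since $\Pi(o,u)\subseteq\gamma_{t_2}$, there is no point of
  $\Pi(o,u)$ at which $b$ beats both $a$ and $c$. So the triple is alive at
  $t\in I$ exactly if there is such a point on $\sigma_t$. If $\Delta$ is
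  degenerate, all $\sigma_t$ lie in the longer of $\sigma_{t_1}$ and
  $\sigma_{t_2}$, and two applications of Lemma~\ref{lem:switch} to that segment
  give the answer. Assume that it is not degenerate.

  Let $s\in\{a,b,c\}$. As $s\in P_{t_1}^-$ and $\Delta\subseteq P_{t_1}^+$, a
  geodesic from $s$ to a point of $\Delta$ meets $\gamma_{t_1}$. In fact it meets
  the side $\overline{uz_1}$, since if it meets $\Pi(o,u)$ it continues through
  $u$. From there on it is straight. Cut the other two sides of $\Delta$ into
  pieces with respect to $s$. The geodesics from $s$ to the endpoints of these
  pieces traverse $\Delta$ in noncrossing \emph{chords}. They divide $\Delta$
  into a sequence of closed convex \emph{cells} of constant complexity, in which
  we can binary search by (T1). The geodesic from $s$ to an interior point of a
  cell, when prolonged, reaches the piece of that cell. So the anchor of this
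  piece gives $d(s,\cdot)$ on the entire cell.

  \emph{Reducing to one cell.} For $t\in I$, let $w(t)$ be the point of
  $\sigma_t$, possibly an endpoint, before which $a$ beats $b$ and after which $b$
  beats $a$. It exists by Lemma~\ref{lem:prefix}. Given a chord $e$ of $a$ or of
  $b$, we shrink $I$ as follows so that all $w(t)$, $t\in I$, lie on one known
  closed side of $e$.

  By Observation~\ref{obs:star}, the winner between $a$ and $b$ changes at most
  once along $e$, and Lemma~\ref{lem:switch} finds the point where it does. Probe
  the at most three times at which $\sigma_t$ passes through this point or an
  endpoint of $e$, ignoring the point $u$. Now there are two cases. In the first,
  all $\sigma_t$ with $t\in I$ lie on one side of $e$, and so do all $w(t)$. In
  the second, they all cross $e$, at points with the same winner. Then all $w(t)$
  lie on the side containing $u$ if this winner is $b$, and on the other side if
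  it is $a$. Inspecting a single $t\in I$ identifies the case and the side.

  This takes $O(\log^2 m)$ time per chord. So two binary searches, taking
  $O(\log^3 m)$ time in total, yield a cell of $a$ and a cell of $b$ whose
  intersection $C$ contains $w(t)$ for all $t\in I$. For such $t$, site $a$ beats
  $b$ at $p\in\sigma_t$ if and only if either $p$ comes before $C\cap\sigma_t$, or
  $p\in C$ and $a$ wins according to the two anchor formulas. This is an
  algebraic condition of constant size on $(t,p)$.

  Do the same for the pair $(b,c)$, which only shrinks $I$ further. Whether the
  triple is alive at $t\in I$ is now expressed by a formula of constant size, from
  which we obtain the expiry time in constant time.
\end{proof}

\section{A sweep with evictions}
\label{sec:static}

The following static structure takes the place of the hierarchy of shallow
cuttings.

\begin{lemma}
  \label{lem:static}
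  Given a set $B$ of $N$ sites, we can compute in $O(N(\log N+\log^3 m))$ time a
  graph $G$ on $B$ of maximum degree at most $384$, a set $E\subseteq B$ of at
  most $N/16$ \emph{evicted} sites, and a search structure of size $O(N)$. Given
  $q\in P$, the structure reports at most two \emph{candidates} from $B$ in
  $O(\log N\log m)$ time. Every site of $B\setminus E$ that beats all of its
  neighbors in $G$ at $q$ is a candidate.
\end{lemma}

\begin{proof}
  We let $t$ increase from $0$ to $m$ and maintain a list $L$ of sites, sorted by
  $\prec$. Initially $L$ is empty and $G$ has no edges. We stop at each time
  $\theta(s)$, $s\in B$, and whenever we reach the expiry time of three currently
  consecutive sites. At each stop we apply the following rules until none
  applies.
  \begin{description}
  \item[Arrive.] If $\theta(s)$ has been reached and $s$ has never been in $L$,
    insert $s$ into $L$.
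  \item[Link or evict.] If two consecutive sites of $L$ are not adjacent in $G$,
    join them by an edge, unless one of them already has degree $192$. In that
    case, remove one such site from $L$ and put it in $E$.
  \item[Expire.] If $a,b,c$ are consecutive in $L$, both $ab$ and $bc$ are edges,
    and the expiry time of $(a,b,c)$ has been reached or passed, remove $b$ from
    $L$.
  \end{description}
  Edges are never removed. A removed site never returns to $L$, even if the sites
  that caused its removal are evicted later. Let $L_t$ be the list after all stops
  up to and including time $t$.

  \emph{Size and construction time.} An insertion into $L$ creates at most two
  consecutive pairs, and a removal at most one. So there are at most $3N$ edges.
  No degree exceeds $192$ and every evicted site has degree $192$, so at most
  $6N/192=N/32$ sites are evicted. Each of the at most $2N$ changes to $L$ creates
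  and destroys $O(1)$ consecutive triples. We compute their expiry times by
  Lemma~\ref{lem:expiry} and keep them in a priority queue. We store $L$ in a
  persistent tree (T3), in which each site carries its successor, and keep the
  versions in an array sorted by time. This takes the claimed time and space.

  \emph{Querying.} Let $t=\theta(q)$, so that $q\in\gamma_t$, and let
  $L_t=s_1,\dots,s_k$. If $k=0$ we report nothing. Otherwise we report the first
  $s_i$ that beats $s_{i+1}$ at $q$, or $s_k$ if there is none. By the rules, all
  consecutive pairs of $L_t$ are edges, and all consecutive triples are alive at
  $t$. So \eqref{eq:nested} gives
  \[
    W_t(s_1,s_2)\subseteq W_t(s_2,s_3)\subseteq\dots\subseteq W_t(s_{k-1},s_k).
  \]
  Thus, once a site beats its successor at $q$, so does every later site. One
  descent in the tree therefore finds the site to report, in $O(\log N\log m)$
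  time.

  Now let $s\notin E$ beat all of its neighbors in $G$ at $q$, and assume that
  $\theta(s)\le t$. Then $s$ has arrived by time $t$. If it had been removed by
  then, it would be the middle of a triple $(a,s,c)$ in which $a$ and $c$ are
  neighbors of $s$, and which is expired at $t$ by Lemma~\ref{lem:monotone}. But
  $s$ beats $a$ and $c$ at $q\in\gamma_t$. So $s$ is in $L_t$. At $q$ it beats its
  predecessor and its successor, where these exist. By the nesting above, $s$ is
  the site that we report.

  To cover the case $\theta(s)\ge\theta(q)$, run a second, separate sweep in the
  opposite direction, with $z(m-t)$ in place of $z(t)$ and $m-\theta$ in place of
  $\theta$. Take the union of the two graphs, of the two evicted sets, and of the
  two answers.
\end{proof}

\section{Putting everything together}
\label{sec:together}

A \emph{block} is an instance of Lemma~\ref{lem:static} in which some of the
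sites of $B\setminus E$ are marked as \emph{owned}. It also stores $B$ in
lexicographic order, for lookups. After a block is built, only its marks change,
so it may contain deleted sites. A block that owns no site is discarded. A block
that owns $k\ge1$ sites has \emph{rank} $\lfloor\log k\rfloor$. Between updates we
maintain three invariants.
\begin{enumerate}
\item[(I1)] The sets of sites owned by the blocks partition $S$.
\item[(I2)] If a block owns $s$, then all neighbors of $s$ in its graph belong to
  $S$.
\item[(I3)] The ranks are distinct. In particular, there are $O(\log n)$ blocks.
\end{enumerate}

To \emph{build} a set $B\subseteq S$, create a block on $B$ that owns
$B\setminus E$, and then build $E$ recursively if it is nonempty. To \emph{add} a
site $s$, build $\{s\}$. To \emph{release} $s$, unmark it in the block that owns
it. To \emph{merge} two blocks, discard them and build the set of sites that they
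owned.

\paragraph{Updates.}
To insert a site, add it. To delete a site $s$, release it. Then look up $s$ in
every block, and release and add again each neighbor of $s$ in that block's graph
that the block still owns. This restores (I1) and (I2), with $O(\log n)$ lookups,
releases, and additions. After either kind of update, merge two blocks of equal
rank for as long as there are any. Merging preserves (I1) and (I2), because new
blocks contain only sites of $S$.

\paragraph{Queries.}
Ask every block for its candidates for $q$, keep those that the block owns, and
return the best one. All sites kept are in $S$. The site that beats all other
sites of $S$ at $q$ is owned by some block, and by (I2) it beats all of its
neighbors there. By Lemma~\ref{lem:static} that block reports it, so the answer
is correct.

\begin{mainagain}
  \mainstatement
\end{mainagain}

\begin{proof}
  The query time follows from (I3) and Lemma~\ref{lem:static}. For the updates,
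  let $M$ be an upper bound on the number of sites, and consider the potential
  \[
    \Phi=\sum_{\text{blocks}} k\log(M/k)\ \ge 0,
  \]
  where $k$ is the number of sites that the block owns. An addition raises $\Phi$
  by $\log M$. A release lowers $\Phi$ if $k=1$, and otherwise raises it by at
  most $(k-1)\log\frac{k}{k-1}<2$.

  Consider a merge of two blocks that own $k$ and $k'$ sites, and let $N=k+k'$.
  Their ranks are equal, so $k,k'\le 2N/3$. Let the new blocks own
  $k_0,k_1,\dots$ sites. These numbers sum to $N$, and satisfy $k_0\ge 15N/16$
  and $k_j\le N/16^j$. As $x\log(N/x)$ increases on $(0,N/16]$, the change in
  $\Phi$ is
  \[
    \sum_{j\ge0}k_j\log\frac N{k_j}-k\log\frac Nk-k'\log\frac N{k'}
    \ \le\ N\Bigl(\log\frac{16}{15}+\sum_{j\ge1}\frac{4j}{16^j}-\log\frac32\Bigr)
    \ <\ -\frac N5 .
  \]
  The sets that we build shrink geometrically, so the merge takes $O(NX)$ time,
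  where $X=\log M+\log^3 m$. Hence merging terminates, and is paid for by charging
  $O(X)$ time to each unit of potential. Each addition or release thus costs
  $O(X\log M)$ amortized time. An insertion performs one of these operations, and
  a deletion performs $O(\log n)$.

  It remains to keep $M=O(n)$ and to bound the space. We do both by global
  rebuilding. A \emph{phase} that starts with $n_0$ sites sets $M=2n_0+2$,
  discards all blocks, and inserts the $n_0$ sites afresh. It then counts the
  subsequent additions and releases, and ends with the update that takes this
  count $r$ above $n_0/2$. The next phase starts with at most $n_0+r\le3r$
  insertions, so rebuilding multiplies the cost of an addition or release by a
  constant. Between the updates of a phase we have $n_0/2\le n\le 3n_0/2$. Hence
  $\log M=O(\log n)$, which gives the stated update times.

  Finally, the size of a block is proportional to the number of sites that it
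  owned when it was built. Each of these is either still owned by the block or
  was released from it in the current phase. So the blocks take $O(n+r)=O(n)$
  space in total, and (T1) and (T2) take $O(m)$.
\end{proof}

\end{document}
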